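\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\TT{\mathbb{T}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title[The purely quadratic Carleson operator near $L^1$]{The Purely Quadratic Carleson Operator near $L^1$: the Sharp Lacunary Endpoint and Hardy's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\C_2$ be Stein's purely quadratic Carleson operator and $\C_{2,\mathsf{lac}}$ its restriction to dyadic modulations. Fragkos, Krause and Lacey asked whether $L\log\log L$ is the sharp endpoint space. We show that it is for $\C_{2,\mathsf{lac}}$, and we find the sharp modular estimate for every set of dyadic modulations. For $\C_2$ the answer is negative: even the $L\sqrt{\log L}$ estimate fails. Finally, we show that the best power of the logarithm for $\C_2$ equals the best power in Hardy's problem on the growth of Fourier partial sums.
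\end{abstract}
\maketitle

\section{Introduction}
For $\Lambda\subseteq\R$ consider the maximal operator
\[
\C_{2,\Lambda}f=\sup_{\lambda\in\Lambda}|\C_2^\lambda f|,\qquad
\C_2^\lambda f(x)=\operatorname{p.v.}\int_\R f(x-t)e^{2\pi i\lambda t^2}\frac{\d t}{t}.
\]
We write $\C_2$ when $\Lambda=\R$ and $\C_{2,\mathsf{lac}}$ when $\Lambda=2^\Z$. The operator $\C_2$ was introduced by Stein \cite{Ste95}. It is bounded on $L^p$ for $1<p<\infty$, as are its analogues for polynomial phases without linear term (Stein and Wainger \cite{SW01}) and with linear term (Lie \cite{Lie20}).

The behavior near $L^1$ was taken up by Fragkos, Krause and Lacey \cite{FKL}. As they do, we put $\log_1t=\log(10+t)$ and $\log_jt=\log_1(\log_{j-1}t)$. They proved that neither operator satisfies a $\Phi$-modular estimate (see Section \ref{s:not}) if $\Phi(t)=o(t\log_2t)$. They also proved an $L\log_1L$ estimate for $\C_2$ and an $L(\log_2L)^2\log_4L$ estimate for $\C_{2,\mathsf{lac}}$, and asked whether $L\log_2L$ is the sharp space. The two operators turn out to have different answers. For the full operator the true threshold is much higher.

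\begin{theorem}\label{t:fail}
If $\Phi$ is a Young function with $\Phi(t)=o\bigl(t\sqrt{\log_1t\,\log_3t}\bigr)$, then $\C_2$ has no $\Phi$-modular estimate. In particular, the $L\sqrt{\log_1L}$ estimate fails.
\end{theorem}

For the lacunary operator $L\log_2L$ is the right space. In fact every set of dyadic modulations can be treated exactly, in terms of the counting function
\[
n_\Lambda(t)=\sup_{a>0}\#\bigl(\Lambda\cap[a,(2+t)a]\bigr).
\]

\begin{theorem}\label{t:lac}
Let $\Lambda\subseteq2^\Z$ be nonempty.
\begin{enumerate}
\item[(i)] For $f\in L_0^\infty(\R)$ and $\alpha>0$, with an absolute implied constant,
\[
|\{\C_{2,\Lambda}f>\alpha\}|\lesssim\int_\R\frac{|f|}{\alpha}\,\log_1n_\Lambda\Bigl(\frac{|f|}{\alpha}\Bigr).
\]
\item[(ii)] If $\C_{2,\Lambda}$ has a $\Phi$-modular estimate, then there is $c>0$ such that $\Phi(t)\ge c\,t\log_1n_\Lambda(t)$ for all $t\ge1$.
\end{enumerate}
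In particular, $\C_{2,\mathsf{lac}}$ satisfies the $L\log_2L$ estimate, and this is sharp.
\end{theorem}

The proof also shows that the weak $(1,1)$ norm of $\C_{2,\Lambda}$ is comparable to $\log_1\#\Lambda$ for every nonempty $\Lambda\subseteq2^\Z$.

We do not close the gap between Theorem \ref{t:fail} and the $L\log_1L$ bound of \cite{FKL}. We do identify it with a classical problem. Let $S_m$ be the $m$-th Fourier partial sum on $\TT$. Hardy \cite{Har13} proved that $S_mF=o(\log m)$ almost everywhere for $F\in L^1(\TT)$, and conjectured that this is sharp. Konyagin \cite{Kon00} showed that no rate $o(\sqrt{\log_1m/\log_2m})$ holds for all $F$; Bochkarev \cite{Boc04} reached $\sqrt{\log}$ for the Walsh system. The conjecture is listed as open in \cite{Mas}. See \cite{Gab} for further recent work on divergence, and \cite{OAI} for convergence in $L\log L$. Put
\[
W(N)=\Bigl\|\max_{0\le m\le N}|S_m|\Bigr\|_{L^1(\TT)\to L^{1,\infty}(\TT)}.
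\]

\begin{theorem}\label{t:hardy}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] For $f\in L_0^\infty(\R)$,
\[
|\{\C_2f>1\}|\lesssim\int_\R|f|\;W\bigl((10+|f|)^C\bigr)\log_3|f|.
\]
\item[(ii)] If $\C_2$ has a $\Phi$-modular estimate, then there is $c>0$ such that $\Phi(t)\ge c\,t\,W(t^{1/C})$ for all $t\ge1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:exp}
The infimum of those $\theta>0$ for which $\C_2$ satisfies the $L(\log_1L)^\theta$ estimate equals the infimum of those $\theta>0$ for which $S_mF=O((\log m)^\theta)$ almost everywhere for every $F\in L^1(\TT)$.
\end{corollary}

\subsection{Strategy and techniques}
On a lattice, a suitable quadratic phase is indistinguishable from a linear one, and for most $x$ its frequency can be prescribed by the choice of $\lambda$. Conversely, after a small quadratic distortion of the lattice, linear phases imitate quadratic ones. These two facts give Theorem \ref{t:hardy}.

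For Theorem \ref{t:fail} we displace point masses so that a linear phase cancels the sign of $1/(x-y)$, an idea familiar from the examples of Kolmogorov and Konyagin. Now $x>y$ exactly when some dyadic interval has $y$ in its left half and $x$ in its right half. Giving the dyadic intervals random labels lets us test this on $k$ scales with frequencies of only $O(k^2)$ binary digits. This is the hashing of prefixes used in complexity theory to compare two integers; see \cite{AW17}. The factor $\sqrt{\log_3t}$ comes from using the same mass in several nested generations and adding independent copies. Lie \cite{Lie17} exploited the non-normability of $L^{1,\infty}$ in a similar way for lacunary Fourier series. We have not compared our construction with those of \cite{Gab}, and claim no priority for its consequences for Fourier series.

The positive results start from the High--Low decomposition of \cite{FKL}. When an atom interacts with $n$ dyadic modulations, we remove $O(\log_1 n)$ scales by an $L^1$ estimate. The rest has an $L^2$ bound, of the kind used by Fefferman \cite{Fef70} and by Chanillo and Christ \cite{CC87}, that is small enough to sum over all $n$ modulations. No weak-type estimates are added together, so there is no loss. The proof of Theorem \ref{t:lac}(ii) adapts the example in \cite{FKL}.

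\section{Notation}\label{s:not}
\subsection{General conventions}
Constants implied by $\lesssim$ and $O(\cdot)$ are absolute. We write $e(s)=e^{2\pi is}$, and $\|s\|_\TT$ for the distance from $s$ to $\Z$. The space $L_0^\infty(\R)$ consists of the bounded functions with compact support. An interval $I$ has center $c_I$, left half $I^-$ and right half $I^+$. Dyadic intervals are half-open.

\subsection{Young functions and modular estimates}
A Young function is a convex, strictly increasing $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. An operator $T$ has a \emph{$\Phi$-modular estimate} if
\[
|\{|Tf|>\alpha\}|\le C_\Phi\int_\R\Phi(|f|/\alpha)\qquad(f\in L^\infty_0(\R),\ \alpha>0).
\]
The function $\varphi(t)=\Phi(t)/t$ is nondecreasing, so
\begin{equation}\label{e:conv}
\int\Phi(|f|)\le\varphi(t)\|f\|_1\qquad\text{whenever }\|f\|_\infty\le t.
\end{equation}
By dilation, $\C_{2,\Lambda}$ and $\C_{2,a\Lambda}$ satisfy the same modular estimates for $a>0$.

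\subsection{Kernel decomposition}
Fix a smooth even $\chi$ with $\1_{[-1/4,1/4]}\le\chi\le\1_{[-1/2,1/2]}$. For $\lambda\neq0$ and integers $0\le a<b$, set
\[
K_\lambda^{a,b}(t)=e(\lambda t^2)\,\frac{\chi(2^{-b}|\lambda|^{1/2}t)-\chi(2^{-a}|\lambda|^{1/2}t)}{t},
\]
and set $K^{a,b}_\lambda=0$ if $a\ge b$. This kernel is supported where $2^{a-2}\le|\lambda|^{1/2}|t|\le2^{b-1}$, and
\begin{equation}\label{e:ker}
|K_\lambda^{a,b}(t)|\le|t|^{-1},\qquad|(K_\lambda^{a,b})'(t)|\lesssim\min\{|\lambda|,4^bt^{-2}\}.
\end{equation}
By \cite[Theorem 1]{SW01} there is $\beta>0$ such that
\begin{equation}\label{e:SW}
\Bigl\|\sup_{\lambda\ne0}|K_\lambda^{r-1,r}*h|\Bigr\|_2\lesssim2^{-\beta r}\|h\|_2\qquad(r\ge1).
\end{equation}

\subsection{A linear model}
Let $\mathcal M_P$ be the space of complex measures on $P^{-1}\Z\cap[0,1)$, with the total variation norm. For $\mu\in\mathcal M_P$ define
\[
D\mu(x)=\sup_{\xi\in\R}\Bigl|\int\frac{e(\xi y)}{x-y}\,\d\mu(y)\Bigr|.
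\]
With $\ell=P^{50}$, define $g_\mu$ by $g_\mu(\ell y)=P^{110}\,(\mu*\1_{[0,P^{-110}]})(y)$. It is supported in $[0,\ell)$, and
\begin{equation}\label{e:g}
\|g_\mu\|_1=\ell\|\mu\|,\qquad\|g_\mu\|_\infty\le P^{110}\|\mu\|.
\end{equation}

\section{Negative results: modular estimates fail}
The first lemma places $D$ inside $\C_2$. It leaves a whole interval of good $\lambda$, which will let us apply it repeatedly.

\begin{lemma}\label{l:transfer}
For every large integer $P$ there is $E_P\subseteq[-1,2]$ with $|E_P|\le1/P$ and the following property. Let $\mu\in\mathcal M_P$, $x\in[-1,2]\setminus E_P$ and $\eps=\pm1$. Then every interval $\Sigma\subseteq[0,1]$ of length at least $1/P$ contains an interval of length $P^{-101}$ whose points $\lambda$ all satisfy
\[
\operatorname{Re}\bigl(\eps\,\C_2^\lambda g_\mu(\ell x)\bigr)\ge D\mu(x)-\|\mu\|.
\]
\end{lemma}

\begin{proof}
For $h\in\Z^2\setminus\{0\}$ let $p_h(u)=h_1u^2+2h_2u$. In any unit interval, the set where $\|p_h\|_\TT<\delta$ has measure $O(\sqrt\delta)$. This is clear if $h_1=0$. Otherwise, discard the set where $|p_h'|\le\sqrt\delta$, which has length at most $\sqrt\delta$. On each of the at most two remaining intervals substitute $v=p_h(u)$. The density $1/|p_h'|$ is monotone in $v$, is at most $\delta^{-1/2}$, and has integral at most $1$. Its integral over $\{\|v\|_\TT<\delta\}$ is therefore $O(\sqrt\delta)$.

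Write $u=Px$. Let $E_P$ be the set of $x\in[-1,2]$ for which $\|u\|_\TT<P^{-2}$, or $\|p_h(u)\|_\TT<P^{-48}$ for some $0<|h|_\infty\le P^{11}$. Then $|E_P|\lesssim P^{-2}$.

Fix $x\notin E_P$. The Erd\H os--Tur\'an--Koksma inequality \cite[Chapter 2]{KN74} bounds the discrepancy of $v_1,\dots,v_S\in\TT^2$ by a constant times
\[
\frac1H+\sum_{0<|h|_\infty\le H}\Bigl|\frac1S\sum_{s}e(h\cdot v_s)\Bigr|.
\]
Take $H=P^{11}$ and $v_s=(su^2,2su)$, with $s$ in any $S=P^{81}$ consecutive integers. Summing the geometric series bounds the discrepancy by $O(P^{-11}+P^{22+48-81})=O(P^{-11})$. So these points meet every square of side $P^{-5}$.

Write $\mu=\sum_{0\le j<P}c_j\delta_{j/P}$, and choose $\gamma,\theta\in\R$ with
\[
\eps\sum_jc_j\frac{e(\gamma+j\theta)}{x-j/P}=D\mu(x).
\]
By the last paragraph there is an integer $s$ such that $\lambda_0=sP^{-98}\in\Sigma^-$, $\|su^2-\gamma\|_\TT\le P^{-5}$ and $\|2su+\theta\|_\TT\le P^{-5}$. Then
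\[
\lambda_0\ell^2(x-j/P)^2=s(u-j)^2\equiv\gamma+j\theta+O(P^{-4})\pmod1 .
\]
Also $P^{-3}\le|x-j/P|\le2$. Hence, for $0\le\lambda-\lambda_0\le P^{-101}$ and $0\le y-j/P\le P^{-110}$,
\[
\frac{e(\lambda\ell^2(x-y)^2)}{x-y}=\frac{e(\gamma+j\theta)}{x-j/P}+O(P^{-1}),
\]
because the left side has derivatives $O(P^{100})$ in $\lambda$ and in $y$. Integrating against $g_\mu(\ell y)\,\d y$ gives $\eps\,\C_2^\lambda g_\mu(\ell x)=D\mu(x)+O(\|\mu\|/P)$.
\end{proof}

Next comes the main construction. The case $G=1$ already gives $D\mu\gtrsim\sqrt{\log P}$ on a set of measure $\gtrsim1$.

\begin{proposition}\label{p:block}
There is an absolute integer $C_0$ such that, for all integers $G,k\ge1$ and $P=2^{C_0Gk^2}$, some probability measure $\mu\in\mathcal M_P$ satisfies
\[
\int_0^1\min\{D\mu(x),2^Gk\}\,\d x\ge2^{-7}Gk.
\]
\end{proposition}

\begin{proof}
Let $\mathcal Q_0=\{[0,1)\}$. Cut each $Q\in\mathcal Q_l$ into $2^k$ equal \emph{cells} $T$, and let $\mathcal Q_{l+1}$ consist of all the left halves $T^-$. Thus $\mathcal Q_l$ has $2^{kl}$ members, each of length $2^{-(k+1)l}$. Put $N=2^{(k+1)G}$ and $r=C_1Gk^2$, where $C_1$ is a large integer.

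To the dyadic intervals $I\subseteq[0,1)$ with $|I|\ge2/N$ attach independent labels $h(I)$, uniform in $\{1,\dots,r\}$. For $R\in\mathcal Q_G$, let $b(R)$ be the fractional part of
\begin{equation}\label{e:b}
\sum_{J:\ R\subseteq J^-}2^{-h(J)-1}.
\end{equation}
Define
\[
y_R=\inf R+\frac{b(R)}N\in R,\qquad\mu=2^{-kG}\sum_{R\in\mathcal Q_G}\delta_{y_R}.
\]
Since $N2^{r+1}y_R\in\Z$, we have $\mu\in\mathcal M_P$ with $C_0=C_1+3$.

For $0\le l<G$, let $X_l$ be the union of the middle halves of the intervals $T^+$, where $Q\in\mathcal Q_l$ and $T\subseteq Q^+$ is a cell of $Q$. The sets $X_l$ are disjoint, and $|X_l|=2^{-l-3}$. Fix $x\in X_l$, with its $Q$ and $T$, and set
\begin{equation}\label{e:xi}
\xi=\sum_{I\subseteq Q:\ T\subseteq I^+}2^{h(I)}.
\end{equation}
Write $R\prec x$ if $R$ lies in a cell of $Q$ to the left of $T$. The sums \eqref{e:b} and \eqref{e:xi} have exactly one interval in common if $R\prec x$, and none otherwise. Now
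\[
N\xi y_R\equiv\sum_{I,J}2^{h(I)-h(J)-1}\pmod 1,
\]
with at most $k(k+1)G$ terms. A term with $I=J$ equals $1/2$. A term with $I\ne J$ is an integer unless $h(J)\ge h(I)$, so
\[
\E\bigl\|2^{h(I)-h(J)-1}\bigr\|_\TT\le\frac1r\sum_{d\ge0}2^{-d-1}=\frac1r .
\]
Therefore $\Delta_R=|1-e(N\xi y_R)-2\cdot\1_{R\prec x}|$ satisfies $\E\Delta_R\le4\pi/C_1$. Comparing the frequencies $0$ and $N\xi$ gives
\begin{equation}\label{e:main}
2D\mu(x)\ge2\sum_{R\prec x}\frac{2^{-kG}}{x-y_R}-\sum_R\frac{2^{-kG}\Delta_R}{\operatorname{dist}(x,R)}.
\end{equation}

Each cell of $Q$ has mass $2^l|T|$. At least $2^{k-1}$ of them lie to the left of $T$, and the $i$-th is within distance $(i+1)|T|$ of $x$. So the first term in \eqref{e:main} is at least $2^{l+1}\sum_{i=1}^{2^{k-1}}(i+1)^{-1}\ge2^lk/2$.

A dyadic interval of length $2^{-j}\ge1/N$ has mass at most $2^{-j}2^{j/(k+1)}$. Also $\operatorname{dist}(x,R)\ge|T|/8$ for every $R$. Hence
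\[
\sum_R\frac{2^{-kG}}{\operatorname{dist}(x,R)}\lesssim\sum_{j=0}^{(k+1)l+k}2^{j/(k+1)}\lesssim2^lk .
\]
For large $C_1$, the last sum in \eqref{e:main} thus has mean at most $2^lk/8$. By Markov's inequality, $D\mu(x)\ge2^lk/8$ with probability at least $1/2$. Consequently
\[
\E\int_0^1\min\{D\mu,2^Gk\}\ge\sum_{l=0}^{G-1}2^{-l-3}\cdot\frac{2^lk}{16}=2^{-7}Gk,
\]
and some choice of labels does at least as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fail}]
Let $G$ be large. For $1\le i\le2^G$ put
\[
k_i=11^i,\qquad P_i=2^{C_0Gk_i^2},\qquad\ell_i=P_i^{50},
\]
so that $P_{i+1}=P_i^{121}$. Let $\mu_i\in\mathcal M_{P_i}$ be given by Proposition \ref{p:block}, and let $L=\max_i\ell_i$. Take shifts $\tau_i$ uniform in $[0,1)$ and uniform signs $\eps_{i,m}$, all independent. Define $f=\sum_if_i$, where
\[
f_i(y)=\frac{2^{10}}{2^GGk_i}\sum_m\eps_{i,m}\,g_{\mu_i}\bigl(y-\ell_i(\tau_i+m)\bigr).
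\]
Here $m$ runs over the integers for which $\ell_i(\tau_i+m+[0,1))$ meets $[0,L]$.

By \eqref{e:g}, $2^G\|f_i\|_\infty\le P_i^{110}$ and $\|f_i\|_1\lesssim L/(2^GGk_i)$. Convexity and \eqref{e:conv} give
\[
\int\Phi(|f|)\le2^{-G}\sum_i\int\Phi(2^G|f_i|)\lesssim L\max_i\frac{\varphi(P_i^{110})}{Gk_i}.
\]
We have $\log_1(P_i^{110})\lesssim Gk_i^2$, $\log_3(P_i^{110})\lesssim G$ and $P_i\ge2^G$. So the hypothesis on $\Phi$ yields, uniformly in the shifts and signs,
\begin{equation}\label{e:small}
\int\Phi(|f|)=o(L)\qquad(G\to\infty).
\end{equation}

Fix $x\in[0,L]$ and write $x=\ell_i(\tau_i+m_i+x_i)$ with $m_i\in\Z$ and $x_i\in[0,1)$. The $x_i$ are independent and uniform. The variables $Z_i=\min\{D\mu_i(x_i)/k_i,2^G\}$ are therefore independent. Their sum $Z$ satisfies $\E Z\ge2^{G-7}G$ and $\operatorname{Var}Z\le2^G\E Z$. By Chebyshev's inequality and the bound $\sum_i|E_{P_i}|\le\sum_i1/P_i$, with probability at least $1/2$ the shifts satisfy
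\[
Z\ge2^{G-8}G\qquad\text{and}\qquad x_i\notin E_{P_i}\ \text{ for all }i.
\]

Fix such shifts, and fix the signs $\eps_{i,m_i}$. Starting from $[0,1]$, apply Lemma \ref{l:transfer} for $i=1,2,\dots$ in turn, each time inside the interval just obtained. This is allowed because $P_i^{-101}\ge1/P_{i+1}$. We get a single $\lambda$ such that
\[
\operatorname{Re}\bigl(\eps_{i,m_i}\,\C_2^\lambda g_{\mu_i}(\ell_ix_i)\bigr)\ge k_i(Z_i-1)\qquad\text{for all }i.
\]
The terms with $m=m_i$ thus contribute at least $2^{10}(2^{-8}-1/G)\ge2$ to $\operatorname{Re}\C_2^\lambda f(x)$. Since $\lambda$ does not depend on the other signs, the contribution of the other terms is a symmetric random variable. It is nonnegative with probability at least $1/2$.

So $\C_2f(x)>1$ with probability at least $1/4$, for each $x\in[0,L]$. Some realization then has $|\{\C_2f>1\}|\ge L/4$. By \eqref{e:small}, no $\Phi$-modular estimate can hold.
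\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lac}(ii)]
Since $\varphi(t)\ge\varphi(1)$, we may assume that $n_\Lambda(t)$ is large. Then so is $n=n_\Lambda(\sqrt t)\ge n_\Lambda(t)/2$. Let $N=2^q$ be the largest power of two with $N^3\le n$. From an interval attaining $n$, select every $2q$-th element of $\Lambda$. After a dilation, this gives $N^2$ powers of two in $[N,N(2+\sqrt t)]$ with consecutive ratios at least $N^2$. Split them in increasing order into groups $\Lambda_1,\dots,\Lambda_N$ of size $N$, and set
\[
w_j=\frac1{N\max\Lambda_j},\qquad f=\sum_{j=1}^Nw_j^{-1}\1_{[j,j+w_j]}.
\]
Then $\|f\|_1=N$. Also $\|f\|_\infty\le N^2(2+\sqrt t)\le t$, because $2^{n-1}\le2+\sqrt t$.

Let $1\le i\le N/2$, $x\in[i-\frac12,i-\frac14)$ and $\lambda\in\Lambda_i$. If $j<i$ then $\lambda w_j\ge N$, and integration by parts shows that the $j$-th bump contributes $O(1/N)$ to $\C_2^\lambda f(x)$. If $j\ge i$ then $\lambda w_j\le1/N$, and the bump acts as $\delta_j$ up to an error $O(1/N)$. As $\lambda$ is an integer,
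\[
|\C_2^\lambda f(x)|=\Bigl|\sum_{j=i}^N\frac{e(-2\lambda x(j-i))}{j-x}\Bigr|+O(1).
\]
This is $\log N+O(1)$ if the fractional part of $2\lambda x$ is less than $1/N$. That condition prescribes $q$ binary digits of $x$, and different $\lambda\in\Lambda_i$ involve disjoint sets of digits. So it holds for some $\lambda\in\Lambda_i$ on a proportion $1-(1-1/N)^N\ge1/2$ of $[i-\frac12,i-\frac14)$. Hence
\[
\frac N{16}\le\bigl|\{\C_{2,\Lambda}f>\tfrac12\log N\}\bigr|\le C_\Phi\,\varphi(t)\frac{2N}{\log N},
\]
which gives $C_\Phi\varphi(t)\gtrsim\log_1n_\Lambda(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hardy}(ii)]
It suffices to show that $W(N)\lesssim C_\Phi\varphi(N^{220})$ for integers $N$ such that $W=W(N)$, and hence $N$, is large. Let $S^*=\max_{m\le N}|S_m|$. Choose $F$ and $\alpha$ with $\|F\|_1=1$ and $\alpha|\{S^*F>\alpha\}|\ge W/2$. Necessarily $W/2\le\alpha\le3N$.

Let $P=N^2$, and form $\mu\in\mathcal M_P$ by moving the mass of $F$ on $[j/P,(j+1)/P)$ to $j/P$. Then $\|\mu\|\le1$ and $|S_mF-S_m\mu|\lesssim1$ for $m\le N$. In the Dirichlet kernel, use
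\[
\frac{\pi}{\sin\pi t}=\frac1t-\frac1{t-1}-\frac1{t+1}+O(1)\qquad(|t|<1).
\]
This gives $S^*F(x)\lesssim1+D\mu(x-1)+D\mu(x)+D\mu(x+1)$ on $(0,1)$. So, for an absolute $c>0$, we have $D\mu>2c\alpha\ge2$ on a subset of $[-1,2]$ of measure at least $W/(2\alpha)$. Since $|E_P|\le N^{-2}\le W/(4\alpha)$, Lemma \ref{l:transfer}, \eqref{e:conv} and \eqref{e:g} give
\[
\frac{\ell W}{4\alpha}\le|\{\C_2g_\mu>c\alpha\}|\le C_\Phi\,\varphi(P^{110})\frac{\ell}{c\alpha}.\qedhere
\]
\end{proof}

\section{Positive results}
We need one lemma for each theorem. The first says that, at a fixed modulation, the distant part of the kernel is small in $L^2$.

\begin{lemma}\label{l:far}
Let $\lambda>0$, and let $s,B\ge1$ be integers. Let $b_I$ be supported in disjoint intervals $I$, with $\|b_I\|_1\le4|I|$. If the integers $a_I$ satisfy $2^{a_I}\ge2^s\max\{1,\lambda^{1/2}|I|\}$, then
\[
\Bigl\|\sum_IK_\lambda^{a_I,B}*b_I\Bigr\|_2^2\lesssim2^{-s}\sum_I\|b_I\|_1 .
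\]
\end{lemma}

\begin{proof}
By dilation take $\lambda=1$. Write $K_1^{a,B}(t)=e(t^2)m_a(t)$, so that $\|m_a^{(j)}\|_2\lesssim2^{-a/2}$ for $j=0,1,2$. The phase $(x-y)^2-(x-y')^2$ is linear in $x$, with slope $2(y'-y)$. Cauchy--Schwarz, after two integrations by parts if $|y-y'|>1$, gives
\[
\Bigl|\int K_1^{a,B}(x-y)\overline{K_1^{a',B}(x-y')}\,\d x\Bigr|\lesssim\frac{2^{-a}+2^{-a'}}{(1+|y-y'|)^2}.
\]
By symmetry, the left side of the lemma is at most a constant times
\[
\sum_I\|b_I\|_1\cdot\sup_{y'}\int\frac{\omega(y)\,\d y}{(1+|y-y'|)^2},\qquad\omega=\sum_I2^{-a_I}|b_I|.
\]
A unit interval meets at most two $I$ with $|I|>1$, and the other $I$ that meet it have total length at most $3$. So $\omega$ has integral $O(2^{-s})$ over every unit interval, and the supremum is $O(2^{-s})$.
\end{proof}

The second is a converse to Lemma \ref{l:transfer}.

\begin{lemma}\label{l:W}
For $\sigma>0$, integers $B\ge1$ and $h\in L^1(\R)$,
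\[
\Bigl\|\sup_{\sigma\le|\lambda|^{1/2}\le2^B\sigma}|K_\lambda^{0,B}*h|\Bigr\|_{1,\infty}\lesssim W(2^{28B})\|h\|_1 .
\]
\end{lemma}

\begin{proof}
By dilation take $\sigma=2^{B+2}$. The kernels are then supported in $[-\frac18,\frac18]$, and $|\lambda|\le R:=2^{4B+4}$. By bounded overlap and translation, we may assume that $h$ is supported in $[0,\frac18]$, that $\|h\|_1=1$, and that $x\in[-\frac18,\frac14]$. Put
\[
y_j=\frac jR,\qquad z_j=y_j+\frac{y_j^2}{R^2},\qquad c_j=\int_{y_j}^{y_{j+1}}h,\qquad\nu=\sum_jc_j\delta_{z_j}.
\]
The measure $\nu$ does not depend on $x$ or $\lambda$.

Write $K_\lambda^{0,B}(t)=e(\lambda t^2)m(t)$. Then $\|m\|_\infty$, $\|m'\|_\infty$ and $\|m''\|_1$ are $O(R)$. Choose $\xi\in-2\lambda x+R\Z$ with $|\xi-\lambda R^2|\le R$. Then $|\xi|\le2R^3$ and
\[
\xi z_j\equiv-2\lambda xy_j+\lambda y_j^2+O(1/R)\pmod1 .
\]
Using \eqref{e:ker}, and then expanding $e(-\xi t)m(t)$ in a Fourier series on $[-\frac12,\frac12]$, we get
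\begin{align*}
|K_\lambda^{0,B}*h(x)|&=\Bigl|\sum_jc_je(\xi z_j)m(x-z_j)\Bigr|+O(1)\\
&=\Bigl|\sum_{n\in\Z}\widehat m(n+\xi)\widehat\nu(n)e(nx)\Bigr|+O(1).
\end{align*}
Since $|\widehat m(\zeta)|\lesssim R\zeta^{-2}$, the terms with $|n|>N:=3R^3$ contribute $O(1)$. Since $tm(t)$ is a difference of two dilates of $\chi$, the total variation of $\widehat m$ is at most $4\pi\|\widehat\chi\|_1$. Summation by parts gives
\[
|K_\lambda^{0,B}*h(x)|\lesssim1+\max_{|q|\le N}\Bigl|\sum_{n=-N}^q\widehat\nu(n)e(nx)\Bigr|.
\]

Let $V$ be the de la Vall\'ee Poussin kernel with $\widehat V=1$ on $[-N,N]$ and $\widehat V=0$ off $(-2N,2N)$. Put $F(x)=e(2Nx)(\nu*V)(x)$, so that $\|F\|_{L^1(\TT)}\le3$. The last sum has modulus $|S_{2N+q}F(x)-S_{N-1}F(x)|$. The lemma follows because $3N\le2^{28B}$ and $W\ge1$.
\end{proof}

\subsection{Reduction to the low part}
This step follows \cite[Section 4]{FKL}. By homogeneity take $\alpha=1$. Suppose that $f=\sum_{k\ge0}f_k$ is a finite sum of disjointly supported functions, with $|f_k|\le A_k$ and $A_k\ge2^{k+1}$. Let $B_k$ be the least integer with $2^{\beta B_k}\ge A_k$.

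Let $\mathcal I$ be the family of Calder\'on--Zygmund intervals of $f$ at height $1$, and let $\Omega=\bigcup_{I\in\mathcal I}5I$. Put
\[
b_{I,k}=\1_I\Bigl(f_k-\frac1{|I|}\int_If_k\Bigr),\qquad b_k=\sum_{I\in\mathcal I}b_{I,k},\qquad g=f-\sum_kb_k .
\]
Then $|\Omega|+\|g\|_2^2\lesssim\|f\|_1$, and
\[
\|b_{I,k}\|_1\le4|I|,\qquad\sum_I\|b_{I,k}\|_1\le2\|f_k\|_1,\qquad\|b_k\|_2^2\le A_k\|f\|_1 .
\]

The part of $\C_2^\lambda f$ with kernel $e(\lambda t^2)\chi(|\lambda|^{1/2}t)/t$ is dominated by the maximal Hilbert transform and the Hardy--Littlewood maximal function of $f$. Both are of weak type $(1,1)$. For $\lambda\neq0$ the remaining kernel is $\sum_{r\ge1}K_\lambda^{r-1,r}$. By \eqref{e:SW}, the function
\[
\sum_{r\ge1}\sup_\lambda|K_\lambda^{r-1,r}*g|+\sum_k\sum_{r>B_k}\sup_\lambda|K_\lambda^{r-1,r}*b_k|
\]
has $L^2$ norm $\lesssim(1+\sum_kA_k^{-1/2})\|f\|_1^{1/2}\lesssim\|f\|_1^{1/2}$. Therefore, for any $\Lambda\subseteq\R$,
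\begin{equation}\label{e:red}
|\{\C_{2,\Lambda}f>1\}|\lesssim\|f\|_1+\Bigl|\Bigl\{x\notin\Omega:\sum_k\mathsf{Low}_k(x)>\tfrac14\Bigr\}\Bigr|,
\end{equation}
where $\mathsf{Low}_k=\sup_{\lambda\in\Lambda\setminus\{0\}}|K_\lambda^{0,B_k}*b_k|$.

\subsection{The sharp estimate for dyadic modulations}
\begin{proof}[Proof of Theorem \ref{t:lac}(i)]
Let $f_k$ be the restriction of $f$ to the set where $2^k\le n_\Lambda(|f|)<2^{k+1}$, omitting those $k$ with $f_k=0$. Put $A_k=2(2+\|f_k\|_\infty)$. There is a value $t\in[\frac12\|f_k\|_\infty,\|f_k\|_\infty]$ with $2^k\le n_\Lambda(t)<2^{k+1}$. As $\Lambda\subseteq2^\Z$, we have $2+t\ge2^{2^k-1}\ge2^k$, so $A_k\ge2^{k+1}$. Moreover $2^{4B_k}\le(2+t)^C$ for an absolute $C$, so
\begin{equation}\label{e:count}
\#\bigl(\Lambda\cap[a,2^{4B_k}a]\bigr)\lesssim2^k\qquad(a>0).
\end{equation}

Fix $k$, and write $B=B_k$, $b_I=b_{I,k}$ and $s=3k+1$. We sort the pairs $(I,\lambda)\in\mathcal I\times\Lambda$ by the size of $\rho=\lambda^{1/2}|I|$.

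If $\rho\ge2^B$, then $K_\lambda^{0,B}*b_I$ vanishes off $5I$. If $\rho\le2^{-B}$, then the cancellation of $b_I$ and \eqref{e:ker} give
\[
\|K_\lambda^{0,B}*b_I\|_1\le|I|\,\|(K_\lambda^{0,B})'\|_1\|b_I\|_1\lesssim2^B\rho\|b_I\|_1 .
\]
The sum of this over all such dyadic $\lambda$ is $O(\|b_I\|_1)$.

Call the remaining pairs \emph{active}. By \eqref{e:count}, each $I$ is active for $O(2^k)$ values of $\lambda$. For an active pair, let $a=a(I,\lambda)$ be the least integer with $2^a\ge2^s\max\{1,\rho\}$, and split
\[
K_\lambda^{0,B}=K_\lambda^{0,\min\{a,B\}}+K_\lambda^{a,B}.
\]
For $x\notin5I$ the first piece satisfies
\begin{equation}\label{e:near}
|K_\lambda^{0,\min\{a,B\}}*b_I(x)|\lesssim\|b_I\|_1\min\Bigl\{\frac1{|x-c_I|},\frac{4^s|I|}{|x-c_I|^2}\Bigr\}.
\end{equation}
Indeed, if $\rho\le1$ then $a=s$, and this follows from \eqref{e:ker} and cancellation. If $\rho>1$, the kernel is supported in $|t|\le2^s|I|$ and its size bound suffices. The right side of \eqref{e:near} does not depend on $\lambda$, and its integral off $5I$ is $O(s\|b_I\|_1)$.

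We have shown that $\mathsf{Low}_k\le U_k+V_k$ off $\Omega$, where $\|U_k\|_1\lesssim(k+1)\|f_k\|_1$ and
\[
V_k^2=\sum_{\lambda\in\Lambda}\Bigl|\sum_{I:\ (I,\lambda)\text{ active}}K_\lambda^{a(I,\lambda),B}*b_I\Bigr|^2 .
\]
Lemma \ref{l:far} gives $\|V_k\|_2^2\lesssim2^{-s}2^k\|f_k\|_1\le4^{-k}\|f\|_1$. By \eqref{e:red} and Chebyshev's inequality,
\[
|\{\C_{2,\Lambda}f>1\}|\lesssim\|f\|_1+\sum_k\|U_k\|_1+\Bigl(\sum_k\|V_k\|_2\Bigr)^2\lesssim\sum_k(k+1)\|f_k\|_1 .
\]
Finally, $k+1\lesssim\log_1n_\Lambda(|f|)$ wherever $f_k\neq0$.
\end{proof}

\subsection{The full operator and Fourier partial sums}
\begin{proof}[Proof of Theorem \ref{t:hardy}(i)]
Now let $\Lambda=\R$. Let $f_k$ be the restriction of $f$ to the set where $2^k\le\log_1|f|<2^{k+1}$, and let $A_k=\exp(2^{k+1})$. Then $B_k\lesssim2^k$.

Fix $k$ and write $B=B_k$, $b_I=b_{I,k}$. For $p\in\Z$ let
\[
\Lambda_p=\{\lambda:2^{Bp}\le|\lambda|^{1/2}<2^{B(p+1)}\},
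\]
and sort the pairs $(I,p)$ by $\rho=2^{Bp}|I|$. If $\rho\ge2^B$, then $K_\lambda^{0,B}*b_I$ vanishes off $5I$ for all $\lambda\in\Lambda_p$. If $\rho\le2^{-3B}$, then cancellation and \eqref{e:ker} give
\[
\sup_{\lambda\in\Lambda_p}|K_\lambda^{0,B}*b_I|\lesssim2^{2B(p+1)}|I|\,\|b_I\|_1 .
\]
The left side is supported in an interval of length $O(2^{B-Bp})$. Its $L^1$ norm is thus $O(2^{3B}\rho\|b_I\|_1)$, and the sum over these $p$ is $O(\|b_I\|_1)$.

For each $I$ at most four values of $p$ remain. For each $p$, apply Lemma \ref{l:W} to the sum of the remaining $b_I$, and add the measures of the level sets over $p$. This gives
\[
\|\1_{\R\setminus\Omega}\,\mathsf{Low}_k\|_{1,\infty}\lesssim W(2^{28B_k})\|f_k\|_1 .
\]
We now use \eqref{e:red} and the log-convexity of weak $L^1$ \cite{Kal81}, namely
\[
\Bigl\|\sum_{k\ge0}u_k\Bigr\|_{1,\infty}\lesssim\sum_{k\ge0}\log(k+2)\|u_k\|_{1,\infty}.
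\]
Wherever $f_k\ne0$ we have $2^{28B_k}\le(10+|f|)^C$ and $\log(k+2)\lesssim\log_3|f|$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:exp}]
By Theorem \ref{t:hardy}, the first infimum equals the infimum of those $\theta$ for which $W(N)/(\log_1N)^\theta$ is bounded. If this ratio is bounded, the Borel--Cantelli lemma along $N=2^{2^j}$ shows that $\sup_m|S_mF|/(\log_1m)^{\theta'}$ is finite almost everywhere, for all $\theta'>\theta$ and $F\in L^1(\TT)$. Conversely, suppose $\sup_m|S_mF|/(\log_1m)^\theta$ is finite almost everywhere for all $F\in L^1(\TT)$. This is a supremum of convolution operators on $\TT$, so it is of weak type $(1,1)$ by Stein's maximal principle \cite{Ste61}. Hence $W(N)/(\log_1N)^\theta$ is bounded.
\end{proof}

\end{document}
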